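\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}

\begin{document}

\title{Tunnel splittings for double wells of minimal smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how smooth a symmetric double well must be for the WKB and instanton formulas for the tunnel splitting to hold, in any number of dimensions. For every $C^2$ potential, and with no assumption on the instantons, the ground state formula is correct up to a factor $\exp O(\mu(\hbar^{1/2})\ln\hbar^{-1})$, where $\mu$ is the modulus of continuity of the Hessian. This bound is attained for every $\mu$. In one dimension the WKB formula always holds, and we give a necessary and sufficient condition for the instanton formula to agree with it. For a simple excited level with quantum numbers $m_j$, the formula holds if the potential has more than $2+\sum_j m_j(\om_j/\om_1-1)$ derivatives, where $\om_1$ is the lowest frequency. With fewer derivatives the splitting can be larger by a power of $1/\hbar$.
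\end{abstract}

\section{Introduction}

This article asks for which potentials the standard formulas for a tunnel splitting are true. Consider a particle of unit mass in a smooth even double well $V(x)$, with zeros at $\pm a$ and small oscillation frequency $\om$. Garg \cite{garg} gave the ground state splitting in two forms. The first is the formula of Landau and Lifshitz \cite{ll}, corrected by Furry's matching argument \cite{furry}:
\begin{equation}
\Delta_0\simeq\frac{\hbar\om}{\sqrt{e\pi}}\exp\Big[-\frac1\hbar\int_{-a'}^{a'}\sqrt{2(V-E)}\,dx\Big]. \label{wkb}
\end{equation}
Here $\pm a'$ are the inner turning points at the energy $E\simeq\hbar\om/2$. The second form is
\begin{equation}
\Delta_0\simeq 2\hbar\om\Big(\frac{\om a^2}{\pi\hbar}\Big)^{1/2}e^{A}e^{-S_0/\hbar},\qquad
A=\int_0^a\Big[\frac{\om}{\sqrt{2V}}-\frac1{a-x}\Big]dx, \label{garg}
\end{equation}
with $S_0=\int_{-a}^a\sqrt{2V}\,dx$. Garg showed that Coleman's instanton formula \cite{coleman} also reduces to Eq.~\eqref{garg}. None of these expressions contains more than two derivatives of $V$, and one might expect two to suffice. We shall see that they do not quite suffice for the ground state. For excited states in several dimensions they can fall short by any amount.

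For smooth potentials the theory is well developed. Harrell \cite{harrell} treated one dimension, and Simon \cite{simon2} obtained the exponent in any dimension. Helffer and Sj\"ostrand \cite{hs} obtained the prefactor for $C^\infty$ potentials; see also Refs.~\cite{dkm,mn}. Excited doublets are treated in Refs.~\cite{hs,martinez,ar}, and manifolds of instantons in Ref.~\cite{kr}. The rigorous results on the prefactor in several dimensions rest on asymptotic series of high order, and I know of no determination of the smoothness that they really require. Recently Shapiro \cite{shapiro} justified the dilute instanton gas for $C^2$ potentials in any dimension. He obtains the exponent and expresses the splitting as a flux of the exact one-well ground states, but does not evaluate the prefactor. Guedes Bonthonneau, Morin and Raymond \cite{gmr} have treated V-shaped minima in one dimension.

We have three aims. The first is to find the prefactor for all $C^2$ double wells, with the best possible error bound. The second is to decide when the WKB and instanton answers agree. The third is to find the exact smoothness threshold for excited doublets. For smooth potentials our formulas reduce to the known ones. The new results are their range of validity, the error bounds, and the optimality of both.

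Several of the tools are borrowed. We use Agmon's estimates \cite{agmon,hs} and Herring's formula \cite{herring,ll}. In place of a WKB series we use a Feynman--Kac formula whose drift is the classical velocity, a device due to Elworthy and Truman \cite{et}. Diffusions were applied to double wells by Jona-Lasinio, Martinelli and Scoppola \cite{jms}. The threshold for excited states is a relative of the spectral spread condition in the linearization of contracting flows \cite{sternberg,kvr}.

We now fix the setting and summarize the results. Let $H=-\frac12\hbar^2\nabla^2+V$ on $\R^d$. We assume throughout that:
\begin{itemize}
\item $V\ge0$ is of class $C^2$, and $\liminf_{|x|\to\infty}V>0$;
\item $V$ is invariant under an orthogonal involution $\sigma$, such as a mirror reflection or $x\to-x$;
\item $V$ vanishes at exactly two points, $a$ and $\sigma a$, and its Hessian at $a$ is $V''(a)=\Omega^2$, with $\Omega=\operatorname{diag}(\om_1,\dots,\om_d)$ and $0<\om_1\le\dots\le\om_d$.
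\end{itemize}
We write $\tilde f=f\circ\sigma$ and $y=x-a$. The oscillator levels are $\lambda_m=\sum_j\om_j(m_j+\frac12)$. A level is \emph{simple} if no other multi-index gives the same value. For a simple level, $H$ has one even and one odd eigenvalue of the form $\hbar\lambda_m+o(\hbar)$, and $\Delta_m$ denotes the odd one minus the even one.

Let $\phi(x)$ be the infimum of $\int\sqrt{2V}\,|dx|$ over paths from $a$ to $x$. Put $S_0=\phi(\sigma a)$ and $F=\tilde\phi-\phi$. An \emph{instanton} is a solution of $\ddot\gamma=\nabla V(\gamma)$ that runs from $\sigma a$ to $a$ with action $S_0$, normalized by $F(\gamma(0))=0$. We shall show that $\phi$ is $C^2$ near the instantons. For a small fixed $\eta>0$, the set
\[
\Sigma=\{\phi=\tilde\phi\le S_0/2+\eta\}
\]
is then a piece of $C^2$ hypersurface crossed by all of them. (For $d=1$ it is the point $0$.) Let $x_t$ solve $\dot x_t=-\nabla\phi(x_t)$ with $x_0=x$, and define
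\begin{equation}
b_T(x)=\exp\Big[-\frac12\int_0^T\big(\nabla^2\phi(x_t)-\tr\Omega\big)dt\Big],\qquad
N^2=\frac{(\det\Omega)^{1/2}}{(\pi\hbar)^{d/2}}. \label{bT}
\end{equation}

A \emph{modulus} is a continuous, increasing, concave function $\mu$ with $\mu(0)=0$ and $\mu(r)\ge r$. It obeys $\mu(sr)\le\max(1,s)\mu(r)$. We fix one such that $|V''(x)-V''(x')|\le C\mu(|x-x'|)$ on a ball containing $\{\phi\le S_0\}$; every $C^2$ potential has one. Finally, put
\begin{equation}
\delta=\mu(\sqrt\hbar),\qquad \eps=\delta\ln(1/\hbar),\qquad T=\om_1^{-1}\ln(1/\hbar).
\end{equation}
All asymptotic statements refer to $\hbar\to0$, and $C$, $c$ denote positive constants independent of $\hbar$.

\begin{theorem}
For every such potential,
\begin{equation}
\Delta_0=e^{O(\eps)}\,\hbar N^2\int_\Sigma|\nabla F|\,b_T\,\tilde b_T\,e^{-2\phi/\hbar}\,dS. \label{main}
\end{equation}
If the Dini condition $\int_0^1\mu(r)\,dr/r<\infty$ holds, then $\eps\to0$, and $b_T$ may be replaced by its limit $b_\infty$. The relative error is then $O\big(\eps+\int_0^{\sqrt\hbar}\mu(r)\,dr/r\big)$.
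\end{theorem}

The instantons may be degenerate, and there may be infinitely many. For $V\in C^{2,\alpha}$ the relative error is $O(\hbar^{\alpha/2}\ln\hbar^{-1})$. Theorem 1 is proved in Sec.~\ref{s:wkb}. In Sec.~\ref{s:one} we show that in one dimension the logarithm can be removed by using the true energy.

\begin{theorem}
Let $d=1$ and $\ell=(\hbar/\om)^{1/2}$, and let $E$ be the mean of the two lowest eigenvalues. Then
\begin{equation}
\Delta_0=\frac{2\hbar\om}{\sqrt\pi}\exp\Big[\frac{2E}{\hbar}\int_0^{a-\ell}\frac{dx}{\sqrt{2V}}-\frac{S_0}{\hbar}\Big]\big(1+O(\delta)\big), \label{oned}
\end{equation}
and Eq.~\eqref{wkb} holds with relative error $O(\delta)$. If the integral $A$ converges, Eq.~\eqref{garg} is asymptotically correct if and only if $(E/\hbar-\om/2)\ln\hbar\to0$.
\end{theorem}

In Sec.~\ref{s:inst} we turn to the instanton formula. Call $\gamma$ \emph{nondegenerate} if the multiples of $\dot\gamma$ are the only $L^2$ solutions of $\ddot\zeta=V''(\gamma)\zeta$. Let
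\[
K_\gamma(T)=\Big[\frac{\det(-\partial_t^2+\Omega^2)}{\det'(-\partial_t^2+V''(\gamma))}\Big]^{1/2},
\]
where both operators have Dirichlet conditions at $t=\pm T$, and the prime removes the lowest eigenvalue.

\begin{theorem}
If all instantons are nondegenerate, they are finite in number, and
\begin{equation}
\Delta_0=e^{O(\eps)+o(1)}\,2\hbar\Big(\frac{S_0}{2\pi\hbar}\Big)^{1/2}e^{-S_0/\hbar}\sum_\gamma K_\gamma(T). \label{inst}
\end{equation}
Under the Dini condition the limits $K_\gamma(\infty)$ exist, and the formula holds with these limits and with the relative error of Theorem 1.
\end{theorem}

For excited states we need H\"older classes. For $\beta>0$, let $C^{2+\beta}$ mean $C^{k,\alpha}_{\rm loc}$, where $k+\alpha=2+\beta$ and $0<\alpha\le1$. Put $|m|=\sum_jm_j$ and
\begin{equation}
\beta_m=\sum_jm_j\Big(\frac{\om_j}{\om_1}-1\Big),\qquad c_m=\prod_j\frac{(2\om_j)^{m_j/2}}{\sqrt{m_j!}}.
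\end{equation}

\begin{theorem}
Let $\lambda_m$ be simple, and let $V\in C^{2+\beta}$ with $\beta>\beta_m$. There is a unique polynomial $P(y)$, of degree less than $|m|+\beta$ and with lowest order part $c_my^m$, such that
\[
\nabla\phi\cdot\nabla P+(\tfrac12\nabla^2\phi-\lambda_m)P=O(|y|^{|m|+\beta}).
\]
The limit $B_m(x)=\lim_{t\to\infty}e^{(m\cdot\om)t}\,b_t(x)\,P(x_t-a)$ exists, and
\begin{equation}
\Delta_m=\hbar^{1-|m|}N^2\int_\Sigma|\nabla F|\,\big(B_m\tilde B_m+o(1)\big)\,e^{-2\phi/\hbar}\,dS, \label{exc}
\end{equation}
with $o(1)$ uniform on $\Sigma$. In particular $\Delta_m=O(\hbar^{-|m|}\Delta_0)$.
\end{theorem}

This is proved in Appendix \ref{a:exc}. As in the smooth theory, Eq.~\eqref{exc} gives only an upper bound if its leading term vanishes. We do not treat levels that are not simple. The examples of Sec.~\ref{s:ex} show that the smoothness conditions cannot be weakened.

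\begin{theorem}
(a) For every $d$ and every modulus $\mu$, there is a potential with that modulus for which the factor $e^{O(\eps)}$ in Eq.~\eqref{main} is at least $e^{c\eps}$. Hence Eq.~\eqref{main} is asymptotically exact for all potentials of modulus $\mu$ if and only if $\mu(r)\ln r\to0$ as $r\to0$.

(b) Let $\lambda_m$ be simple, and let $0<\beta\le\beta_m$. There is a smooth $V_0$ for which $\Delta_m=o(\hbar^{-|m|}\Delta_0)$, and a $V\in C^{2+\beta}$, equal to $V_0$ on a slab containing the only instanton, for which
\[
\Delta_m\ge c\,\hbar^{-|m|-(\beta_m-\beta)}\Delta_0
\]
along a sequence $\hbar\to0$.
\end{theorem}

For instance, if $d=2$ and $\om_2=9.5\,\om_1$, the doublet $m=(0,1)$ requires more than $10.5$ derivatives.

\section{WKB formula for the ground state}\label{s:wkb}

\subsection{The classical action}

\begin{lemma}
There is an open set $U\subset\{\phi<S_0\}$, containing $a$ and all points of all instantons, with the following properties. On $U$ the function $\phi$ is $C^2$, with $|\nabla\phi|^2=2V$ and $\phi''(a)=\Omega$. On compact subsets of $U$,
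\begin{equation}
|\phi''(x)-\phi''(x')|\le C\mu(|x-x'|). \label{mod}
\end{equation}
For $x\in U$, the orbit $x_t$ stays in $U$ and is the unique path of least action from $x$ to $a$. If $V\in C^{2+\beta}$, then $\phi\in C^{2+\beta}(U)$.
\end{lemma}

\begin{proof}
Let $\mathcal S(\gamma)=\int_0^\infty[\frac12|\dot\gamma|^2+V(\gamma)]dt$ for $\gamma\in a+H^1(0,\infty)$. This is at least $\int\sqrt{2V}\,|d\gamma|$, with equality for zero energy parametrizations. So if $\phi(x)<S_0$, then $\phi(x)$ is the infimum of $\mathcal S$ over paths with $\gamma(0)=x$.

Paths with $\mathcal S\le S'<S_0$ stay in the compact set $\{\phi\le S'\}$, on which $V\ge c|y|^2$. They are therefore bounded in $H^1$, and minimizers exist by weak lower semicontinuity. Minimizers solve Newton's equation with zero energy.

If $x_k\to x$, a subsequence of the corresponding minimizers converges weakly to a minimizer for $x$. Each of the two terms of $\mathcal S$ is lower semicontinuous and their sum converges, so each converges. Since $V\ge c|y|^2$, the convergence is strong in $H^1$.

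Because $H^1\subset L^\infty$, the functional $\mathcal S$ is $C^2$, with second variation
\[
Q_\gamma(\zeta)=\int\big[|\dot\zeta|^2+\zeta\cdot V''(\gamma)\zeta\big]dt.
\]
This is a compact perturbation of a coercive form, as $V''(\gamma(t))\to\Omega^2$. At a minimizer it is nonnegative on $H^1_0$, and hence is coercive there unless it has a null vector.

Let $U$ be the set of $x$ with $\phi(x)<S_0$ for which the minimizer $\gamma_x$ is unique and $Q_{\gamma_x}$ is coercive on $H_0^1$. The implicit function theorem and the compactness just proved show that $U$ is open and that $x\mapsto\gamma_x$ is $C^1$. Consequently $\nabla\phi(x)=-\dot\gamma_x(0)$ is $C^1$, and
\begin{equation}
v\cdot\phi''(x)v=\min\{Q_{\gamma_x}(\zeta):\zeta(0)=v\}. \label{hess}
\end{equation}
Equation \eqref{mod} follows, because $\|\gamma_x-\gamma_{x'}\|_\infty\le C|x-x'|$. The constant path shows that $a\in U$ and $\phi''(a)=\Omega$. If $V\in C^{2+\beta}$, the map $\gamma\mapsto d\mathcal S(\gamma)$ is $C^{1+\beta}$, and so are $\gamma_x$ and $\nabla\phi$.

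It remains to show that $\gamma(t_0)\in U$ whenever $\gamma$ is a minimizer of action less than $S_0$ and $t_0>0$. Any minimizer from $\gamma(t_0)$, joined to $\gamma|_{[0,t_0]}$, is again a minimizer. It thus solves Newton's equation, and must coincide with $\gamma$. Similarly, a null vector in $H_0^1(t_0,\infty)$, extended by zero, is a null vector of the nonnegative form $Q_\gamma$. It solves $\ddot\zeta=V''(\gamma)\zeta$ and vanishes on an interval, so it is zero. This shows that $U$ contains the instantons, and that $x_t=\gamma_x(t)\in U$.
\end{proof}

The triangle inequality gives $\phi+\tilde\phi\ge S_0$. The set $\Gamma=\{\phi=\tilde\phi=S_0/2\}$ is compact and nonempty. Joining the minimizers from a point of $\Gamma$ to the two wells produces an instanton, so $\Gamma$ is the set of instanton midpoints $\gamma(0)$. At such a point $\nabla F=2\dot\gamma(0)\ne0$. Since $\Sigma$ shrinks to $\Gamma$ as $\eta\to0$, it is a piece of $C^2$ hypersurface in $U\cap\sigma U$ when $\eta$ is small.

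Fix a compact set $U_0\subset U$ that is invariant under the forward flow and contains neighbourhoods of $a$ and $\Sigma$. For $d=1$, let it also contain a neighbourhood of $[-a/2,a]$. Put $\kappa=\om_1/2$. Choose $\rho>0$ so that the closed $2\rho$-neighbourhood of $U_0$ lies in $U$, and so that $\phi''\ge\kappa$ for $|y|\le2\rho$. After some time $t_0$, all orbits from $U_0$ lie in $|y|\le\rho$. Hence
\begin{equation}
|x_t-x_t'|\le Ce^{-\kappa t}|x-x'|,\qquad |x_T-a|\le C\sqrt\hbar. \label{contr}
\end{equation}
Using $\mu(r)\le\delta(1+r/\sqrt\hbar)$ in Eq.~\eqref{bT}, we obtain
\begin{equation}
|\ln b_T(x)-\ln b_T(x')|\le C\eps+C\delta\,|x-x'|/\sqrt\hbar. \label{bvar}
\end{equation}

\subsection{The wave function in the well}

We fill in the second well. Let $W\ge0$ be smooth, with $W(\sigma a)>0$, and supported in a very small ball about $\sigma a$. Put $\hat V=V+W$ and $\hat H=H+W$.

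The $k$th eigenvalue of $\hat H/\hbar$ tends to the $k$th oscillator level, and the same holds for $H/\hbar$ in each symmetry sector. This is the harmonic approximation \cite{simon1}. Its proof, by localization and the min-max principle, uses only $V=\frac12y\cdot\Omega^2y+o(|y|^2)$ near $a$.

Let $(E,u)$ be the real normalized eigenpair of $\hat H$ that belongs to a simple level $\lambda_m$. It is separated by $c\hbar$ from the rest of the spectrum. Write $u=Nwe^{-\phi/\hbar}$. Near $U_0$ the Schr\"odinger equation becomes
\begin{equation}
\cL w=(E/\hbar)\,w,\qquad \cL=-\tfrac12\hbar\nabla^2+\nabla\phi\cdot\nabla+\tfrac12\nabla^2\phi. \label{eqw}
\end{equation}
Put $\xi=y/\sqrt\hbar$ and $\langle\xi\rangle=1+|\xi|$. Let $\mathcal H_m(\xi)$ be the Hermite polynomial, with leading term $c_m\xi^m$, for which $N\mathcal H_me^{-\xi\cdot\Omega\xi/2}$ is the normalized oscillator state.

\begin{lemma}
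Let $\Pi(\xi)$ be a polynomial of bounded degree whose coefficients tend to those of $\mathcal H_m$, and let $\lambda\to\lambda_m$. Suppose that $|(\cL-\lambda)\Pi|\le C\delta'\langle\xi\rangle^k$ on compact subsets of $U$, where $k$ is fixed and $\hbar^k\le\delta'\to0$. Then $E/\hbar=\lambda+O(\delta')$. Moreover, with a suitable sign of $u$, there are numbers $n_\hbar\to1$ such that for every $\alpha>0$,
\begin{equation}
|w-n_\hbar\Pi|\le C_\alpha\,\delta' e^{\alpha|\xi|^2} \label{near}
\end{equation}
within distance $\rho$ of $U_0$.
\end{lemma}

\begin{proof}
Let $\Phi=(1-\alpha)\min(\phi,S_0)$. For $f$ in the domain of $\hat H$, and $g=e^{\Phi/\hbar}f$, Agmon's identity reads
\[
\tfrac12\hbar^2\|\nabla g\|^2+\int(\hat V-\tfrac12|\nabla\Phi|^2-E)g^2=\langle g,e^{\Phi/\hbar}(\hat H-E)f\rangle .
\]
The coefficient of $g^2$ is at least $\alpha\hat V-E$. This exceeds $\hbar$ except on a ball $|\xi|\le C_\alpha$, where $\Phi/\hbar$ is bounded. Therefore
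\begin{equation}
\|e^{\Phi/\hbar}f\|+\hbar\|e^{\Phi/\hbar}\nabla f\|\le C_\alpha\big(\|f\|+\hbar^{-1}\|e^{\Phi/\hbar}(\hat H-E)f\|\big). \label{agmon}
\end{equation}

Let $\chi\in C_c^\infty(U)$ equal $1$ within $2\rho$ of $U_0$; we take the support of $W$ to be disjoint from that of $\chi$. Put $v=n_\hbar N\chi\Pi e^{-\phi/\hbar}$, with $n_\hbar>0$ chosen to make $\|v\|=1$. Then $n_\hbar\to1$. We have $\phi\ge c|y|^2$ on the support of $\chi$, and the terms containing derivatives of $\chi$ are exponentially small. Hence
\[
\|e^{\Phi/\hbar}(\hat H-\hbar\lambda)v\|\le C_\alpha\hbar\delta'.
\]
The spectral theorem gives $E=\hbar\lambda+O(\hbar\delta')$ and $\|u-v\|\le C\delta'$. Equation \eqref{agmon} then gives $\|e^{\Phi/\hbar}f\|\le C_\alpha\delta'$ for $f=u-v$.

Now take the ball $B$ about $x$ of radius $r=c\sqrt\hbar/\langle\xi\rangle$. On it, $\phi/\hbar$ varies by $O(1)$, and $|V-E|\le C\hbar^2/r^2$. The interior elliptic estimate
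\[
|f(x)|\le Cr^{-d/2}\|f\|_{L^2(B)}+Cr^2\hbar^{-2}\sup_B|(\hat H-E)f|
\]
shows that $|w-n_\hbar\Pi|\le C_\alpha\delta'\langle\xi\rangle^Ce^{\alpha\phi/\hbar}$. Since $\phi/\hbar\le C|\xi|^2$ and $\alpha$ is arbitrary, this is Eq.~\eqref{near}.
\end{proof}

By Eq.~\eqref{mod}, the lemma always applies with $\Pi=\mathcal H_m$, $\lambda=\lambda_m$ and $\delta'=\delta$. For the ground state $\Pi=1$. In that case $n_\hbar=1+O(\delta)$, because $2\phi/\hbar=\xi\cdot\Omega\xi+O(\delta\langle\xi\rangle^3)$.

\subsection{The wave function under the barrier}

Equation \eqref{near} is useless when $|y|$ is of order one. To carry it under the barrier, we follow the diffusion
\[
dX_t=-\nabla\phi(X_t)\,dt+\sqrt\hbar\,d\mathcal B_t,\qquad X_0=x\in U_0,
\]
where $\mathcal B$ is Brownian motion. Put $Y_t=(X_t-x_t)/\sqrt\hbar$, and let $\tau$ be the first time at which $|X_t-x_t|=\rho$.

\begin{lemma}
There is $\theta>0$ such that, uniformly in $x\in U_0$ and $t\ge0$,
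\[
\E\big[e^{\theta|Y_t|^2};\,t<\tau\big]\le C,\qquad
\E\exp\Big[\theta|Y_{t\wedge\tau}|^2+\theta\int_0^{t\wedge\tau}|Y_s|^2ds\Big]\le e^{Ct}.
\]
\end{lemma}

\begin{proof}
Before time $\tau$ we have $dY=d\mathcal B-M_tY\,dt$, where $M_t$ is the average of $\phi''$ over the segment from $x_t$ to $X_t$. Thus $|M_t|\le C_1$ always, and $M_t\ge\kappa$ for $t\ge t_0$. Put
\[
\vartheta(t)=\tfrac12\kappa\,e^{-2(C_1+\kappa)\min(t,t_0)},\qquad G_t=e^{\vartheta(t)|Y_t|^2}.
\]
By It\^o's formula, the drift of $G$ is
\[
G\big[(\dot\vartheta+2\vartheta^2)|Y|^2+\vartheta\,(d-2Y\cdot M_tY)\big]\le\vartheta G\,(d-\kappa|Y|^2).
\]
The right side is at most $C-cG$, which gives the first bound. Also, $G_t\exp\int_0^t\vartheta(\kappa|Y|^2-d)\,ds$, stopped at $\tau$, is a supermartingale. This gives the second bound, since $\vartheta$ is bounded above and below.
\end{proof}

Define $q=\frac12\nabla^2\phi-E/\hbar$ and $R_t=\exp[-\int_0^tq(X_s)ds]$. For any $C^2$ function $f$, It\^o's formula gives
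\begin{equation}
f(x)=\E\big[R_{t\wedge\tau}f(X_{t\wedge\tau})\big]+\E\int_0^{t\wedge\tau}R_s\,[(\cL-E/\hbar)f](X_s)\,ds. \label{fk}
\end{equation}
For $t\le T$, Lemma 3 shows that the event $\tau\le t$ has probability at most $\hbar^{-C}e^{-\theta\rho^2/\hbar}$. On that event $R\le\hbar^{-C}$, and $|w|\le C_\alpha e^{C\alpha/\hbar}$ by Eq.~\eqref{near}. Taking $\alpha$ small, we see that for $f=w$ this event contributes only $O(e^{-c/\hbar})$.

Put $Z=\int_0^{T\wedge\tau}(1+|Y_s|^2)\,ds$. By Eq.~\eqref{mod} and Lemma 2, for $t\le T\wedge\tau$,
\begin{equation}
\big|\ln R_t-(m\cdot\om)t-\ln b_t(x)\big|\le C\delta Z. \label{R}
\end{equation}
Lemma 3 and Jensen's inequality show that, for any fixed $C$ and small $\hbar$,
\begin{equation}
\E\,e^{C\delta Z}\le\big(\E\,e^{\theta Z}\big)^{C\delta/\theta}\le e^{C'\eps}. \label{Z}
\end{equation}

We now take $m=0$, so that $w>0$. Let $\E'$ denote the expectation restricted to $\tau>T$, and write $w_T=w(X_T)$. Equations \eqref{contr} and \eqref{near} give $|w_T-1|\le C\delta e^{\theta|Y_T|^2/2}$ there. By Lemma 3, both $\E'w_T$ and $\E'w_T^2$ equal $1+O(\delta)$. Two applications of Schwarz's inequality give
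\[
\E'[e^{C\delta Z}w_T]\le e^{C'\eps},\qquad
\E'[e^{-C\delta Z}w_T]\ge\frac{(\E'w_T)^2}{\E'[e^{C\delta Z}w_T]}\ge e^{-C''\eps}.
\]
Insert these bounds and Eq.~\eqref{R} into Eq.~\eqref{fk}, with $f=w$ and $t=T$. As $b_T\ge\hbar^C$, the exponentially small error can be absorbed, and
\begin{equation}
w(x)=b_T(x)\,e^{O(\eps)}\qquad\text{uniformly on }U_0. \label{w0}
\end{equation}

We also need a bound on the gradient. For any $m$, the function $f(z,t)=w(x_t+\sqrt\hbar z)$ satisfies
\[
\partial_tf+\tfrac12\nabla_z^2f=qf+\hbar^{-1/2}\big[\nabla\phi(x_t+\sqrt\hbar z)-\nabla\phi(x_t)\big]\cdot\nabla_zf .
\]
This is a backward heat equation whose coefficients are bounded for $|z|\le1$. The interior parabolic estimate gives
\begin{equation}
|\nabla w(x)|\le C\hbar^{-1/2}\sup_{|z|\le1,\ 0\le t\le1}|w(x_t+\sqrt\hbar z)|. \label{grad}
\end{equation}
Return to $m=0$. We have $\ln b_T(x_t)-\ln b_T(x)=O(1)$ for $t\le1$. So Eqs.~\eqref{bvar} and \eqref{w0} yield, on compact subsets of the interior of $U_0$,
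\begin{equation}
\hbar|\nabla w|/w\le C\sqrt\hbar\,e^{C\eps}. \label{grad0}
\end{equation}
The right side tends to zero, because $\eps=o(\ln\hbar^{-1})$. It is also $O(\eps)$, because $\sqrt\hbar\le\delta$.

\subsection{The flux through the barrier}

Let $\bar F=\min(\tilde\phi,S_0)-\min(\phi,S_0)$, which equals $F$ near $\Sigma$. We use Herring's formula in the following form, derived in Appendix \ref{a:herr}:
\begin{equation}
\Delta_m=\frac1\hbar\int_{|\bar F|<\hbar}\nabla\bar F\cdot j\,dx+O(e^{-3S_0/2\hbar}),\qquad
j=\frac{\hbar^2}{2}(\tilde u\nabla u-u\nabla\tilde u). \label{herring}
\end{equation}
By Eq.~\eqref{agmon} with $f=u$, the region where $\phi+\tilde\phi>S_0+2\eta$ contributes $O(e^{-(S_0+\eta)/\hbar})$. In the remaining region,
\begin{equation}
j=\tfrac12\hbar N^2e^{-(\phi+\tilde\phi)/\hbar}\big(w\tilde w\,\nabla F+\hbar\tilde w\nabla w-\hbar w\nabla\tilde w\big). \label{j}
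\end{equation}

Observe that $\nabla F\cdot\nabla(\phi+\tilde\phi)=|\nabla\tilde\phi|^2-|\nabla\phi|^2=0$. Thus $\phi+\tilde\phi$ is conserved by the flow of the $C^1$ field $\nabla F/|\nabla F|^2$. The remaining region is exactly the set swept out by $\Sigma$ under this flow in times $|s|<\hbar$. Its volume element is $(1+O(\hbar))\,ds\,dS/|\nabla F|$.

For $m=0$, Eqs.~\eqref{bvar}, \eqref{w0} and \eqref{grad0} now give the right side of Eq.~\eqref{main}. That expression is at least $\hbar^Ce^{-S_0/\hbar}$, since $2\phi-S_0$ vanishes to second order on $\Gamma$. So the additive errors are negligible.

Finally, under the Dini condition,
\[
\eps\le4\int_{\hbar^{1/2}}^{\hbar^{1/4}}\frac{\mu(r)}{r}\,dr\to0,\qquad
\Big|\ln\frac{b_\infty}{b_T}\Big|\le C\int_T^\infty\mu(e^{-\kappa t})\,dt\le C\int_0^{\sqrt\hbar}\frac{\mu(r)}r\,dr .
\]
This proves Theorem 1.

\section{Sharper expression in one dimension}\label{s:one}

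Let $d=1$ and $m=0$. By Appendix \ref{a:herr}, the eigenvalue $E$ of $\hat H$ differs from the mean energy of the doublet by an exponentially small amount, so we may use either.

Put $z=a-x$, $p=\sqrt{2V}$ and $g=w_z/w$. Equation \eqref{eqw} becomes
\begin{equation}
\tfrac12\hbar(g_z+g^2)=pg+q,\qquad q=\tfrac12p_z-E/\hbar. \label{ric}
\end{equation}
For $\ell\le z\le z_1=3a/2$, we have $cz\le p\le Cz$ and $|q|\le C\mu(z)$.

For all $z\ge2\ell$ we have $\hat V>E$. There $u$ is positive, convex and square integrable, so it decreases with $z$. This means that $g\le p/\hbar$. Write Eq.~\eqref{ric} as $g_z=2q/\hbar+(2p/\hbar-g)g$, and integrate inward from $z_1$. For $2\ell\le z\le a$ we get
\[
|g(z)|\le|g(z_1)|e^{-c/\hbar}+\frac2\hbar\int_z^{z_1}|q(s)|\exp\Big[-\frac1\hbar\int_z^sp\Big]ds\le C\,\frac{\mu(z)}{z}.
\]
Here we used Eq.~\eqref{grad0} at $z_1$, and the bound $|q(s)|\le Cp(s)\mu(z)/z$ for $s\ge z$.

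Next divide Eq.~\eqref{ric} by $p$ and integrate by parts:
\[
\int_{2\ell}^a\Big(g+\frac qp\Big)dz=\Big[\frac{\hbar g}{2p}\Big]_{2\ell}^a+\frac\hbar2\int_{2\ell}^a\Big(\frac{gp_z}{p^2}+\frac{g^2}{p}\Big)dz=O(\delta).
\]
The last step follows from
\begin{equation}
\hbar\int_\ell^a\frac{\mu(z)}{z^3}\,dz\le\frac{\hbar\,\mu(\ell)}{\ell}\int_\ell^\infty\frac{dz}{z^2}\le C\delta. \label{muint}
\end{equation}
At $z=2\ell$, Lemma 2 gives $w=1+O(\delta)$. Also $\int_\ell^{2\ell}(q/p)\,dz=O(\delta)$, and $p=\om\ell(1+O(\delta))$ at $z=\ell$. Hence, at the centre of the barrier,
\[
pw^2=\om\ell\,\exp\Big[\frac{2E}\hbar\int_\ell^a\frac{dz}p\Big]\big(1+O(\delta)\big).
\]
In one dimension $j$ is constant near $x=0$. Up to the error in Eq.~\eqref{herring}, therefore,
\[
\Delta_0=2j(0)=2\hbar N^2(p-\hbar g)w^2e^{-S_0/\hbar}.
\]
Since $N^2\ell=\pi^{-1/2}$, this is Eq.~\eqref{oned}.

To recover Eq.~\eqref{wkb}, put $\Lambda=\sqrt{(p^2-2E)_+}-p+(E/p)\mathbf 1_{z>\ell}$. Then
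\[
\frac1\hbar\int_{-a'}^{a'}\sqrt{2(V-E)}\,dx=\frac{S_0}\hbar-\frac{2E}\hbar\int_\ell^a\frac{dz}p+\frac2\hbar\int_0^a\Lambda\,dz.
\]
We have $|\Lambda|\le C\sqrt\hbar$ for $z\le2\ell$, and $|\Lambda|\le C\hbar^2/z^3$ beyond. Near the well, change the variable to $s=p/\sqrt{2E}$, using $p_z=\om+O(\mu(z))$ and $2E=\hbar\om(1+O(\delta))$. By Eq.~\eqref{muint}, the last term equals
\[
2\int_0^\infty\Big[\sqrt{(s^2-1)_+}-s+\frac{\mathbf 1_{s>1}}{2s}\Big]ds+O(\delta)=-\ln(2\sqrt e)+O(\delta).
\]
Thus Eqs.~\eqref{wkb} and \eqref{oned} agree to relative order $\delta$.

Lastly, suppose that $A$ converges. Let $A_\ell$ be the same integral stopped at $a-\ell$, and let $\Delta_G$ be the right side of Eq.~\eqref{garg}. Equation \eqref{oned} says that
\begin{equation}
\ln\frac{\Delta_0}{\Delta_G}=\Big(\frac{2E}{\hbar\om}-1\Big)\Big(\ln\frac a\ell+A_\ell\Big)+A_\ell-A+O(\delta). \label{ratio}
\end{equation}
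This gives the criterion in Theorem 2 and completes its proof.

Equation \eqref{ratio} also explains the logarithm in $\eps$. Roughness at the scale $\sqrt\hbar$ shifts $E/\hbar$ by $O(\delta)$. The shift then acts throughout the passage under the barrier, which takes a time of order $\ln\hbar^{-1}$.

\section{Equivalence with the instanton formula}\label{s:inst}

Let $\gamma$ be a nondegenerate instanton, and let $Q$ be its second variation on the whole line. Put $\mathsf M=\phi''+\tilde\phi''$, evaluated at $\gamma(0)$. By Eq.~\eqref{hess}, $v\cdot\mathsf Mv$ is the minimum of $Q(\zeta)$ subject to $\zeta(0)=v$. So $\mathsf M\ge0$, and its kernel is spanned by $\dot\gamma(0)$, which is normal to $\Sigma$.

Hence $\gamma(0)$ is a nondegenerate minimum of $2\phi$ on $\Sigma$. If this holds for every instanton, the compact set $\Gamma$ is finite. In tangential coordinates $z$ about $\gamma(0)$,
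\[
2\phi=S_0+\tfrac12z\cdot\mathsf Mz+O(\mu(|z|)|z|^2).
\]
We apply Laplace's method to Eq.~\eqref{main}, using Eq.~\eqref{bvar} for the amplitude. The result is Eq.~\eqref{inst}, without the $o(1)$, and with $K_\gamma(T)$ replaced by
\begin{equation}
K^*_\gamma(T)=|\dot\gamma(0)|\;b_T\tilde b_T\,\Big(\frac{\det2\Omega}{S_0\det'\mathsf M}\Big)^{1/2}. \label{Kstar}
\end{equation}
Here $b_T\tilde b_T$ is evaluated at $\gamma(0)$. Under the Dini condition $K_\gamma^*(T)$ converges, at the rate found above for $b_T$. Theorem 3 will therefore follow once we show that $K_\gamma(T)/K^*_\gamma(T)\to1$ as $T\to\infty$.

We use the Gelfand--Yaglom theorem for systems \cite{gy}. It states that the ratio of the Dirichlet determinants of two operators $-\partial_t^2+\mathsf V(t)$, with continuous symmetric $\mathsf V$, equals the ratio of the corresponding values of $\det\mathsf Y(T)$. Here $\ddot{\mathsf Y}=\mathsf V\mathsf Y$, $\mathsf Y(-T)=0$ and $\dot{\mathsf Y}(-T)=1$. For $\mathsf V=\Omega^2$, we have $\det\mathsf Y(T)\sim e^{2T\tr\Omega}/\det2\Omega$.

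For $\mathsf V=V''(\gamma)$, let $\mathsf J$ be the solution with $\mathsf J(T)=0$ and $\dot{\mathsf J}(T)=-1$. Constancy of the Wronskian gives
\[
\mathsf Y(T)=\mathsf J(0)^{\top}\mathsf M_T\mathsf Y(0),\qquad
\mathsf M_T=\big(\dot{\mathsf Y}\mathsf Y^{-1}-\dot{\mathsf J}\mathsf J^{-1}\big)(0).
\]
The matrix $\mathsf M_T$ is symmetric, and $v\cdot\mathsf M_Tv$ is the minimum of $Q$ on $H^1_0(-T,T)$ subject to $\zeta(0)=v$.

To find $\mathsf J$, put $\mathsf P(t)=\phi''(\gamma(t))$ and let $\mathsf Z(t)=\partial x_t/\partial x$ at $x=\gamma(0)$. Then $\dot{\mathsf Z}=-\mathsf P\mathsf Z$ and $\ddot{\mathsf Z}=V''(\gamma)\mathsf Z$, and $\det\mathsf Z(T)=b_T^2e^{-T\tr\Omega}$. Reduction of order gives
\[
\mathsf J(t)=\mathsf Z(t)\int_t^T(\mathsf Z^\top\mathsf Z)^{-1}ds\;\mathsf Z(T)^\top .
\]
Thus $\mathsf J(0)=\mathsf Z(T)^{-1}\mathsf R(T)$, where $\dot{\mathsf R}=1-\mathsf P\mathsf R-\mathsf R\mathsf P$ and $\mathsf R(0)=0$. Since $\mathsf P\to\Omega$, we have $\mathsf R\to(2\Omega)^{-1}$. It follows that
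\[
\det\mathsf J(0)\sim\frac{e^{T\tr\Omega}}{b_T^2\det2\Omega},\qquad
-\dot{\mathsf J}\mathsf J^{-1}(0)=\mathsf P(0)+\mathsf Z(T)^\top\mathsf R(T)^{-1}\mathsf Z(T)\to\mathsf P(0).
\]
The same argument applies to $\mathsf Y(0)$, with $\tilde\phi$ and $\tilde b_T$. So $\mathsf M_T\to\mathsf M$. If $\nu_T>0$ is the least eigenvalue of $\mathsf M_T$, then
\begin{equation}
\frac{\det(-\partial_t^2+V''(\gamma))}{\det(-\partial_t^2+\Omega^2)}\sim\frac{\nu_T\det'\mathsf M}{(b_T\tilde b_T)^2\det2\Omega}. \label{detratio}
\end{equation}

It remains to divide by the lowest eigenvalue $e_T$ of the operator in the numerator. The numbers $\nu_T$ and $e_T$ are the minima on $H_0^1(-T,T)$ of $Q(\zeta)/|\zeta(0)|^2$ and $Q(\zeta)/\|\zeta\|_2^2$, respectively. Both tend to zero.

The form $Q$ is coercive on the orthogonal complement of $\dot\gamma$. So both minimizers, normalized in $H^1$, approach multiples of $\dot\gamma$. Inserting each minimizer into the other quotient gives
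\[
\frac{e_T}{\nu_T}\to\frac{|\dot\gamma(0)|^2}{\|\dot\gamma\|_2^2}=\frac{|\dot\gamma(0)|^2}{S_0}.
\]
With Eq.~\eqref{detratio}, this shows that $K_\gamma\sim K_\gamma^*$, and Theorem 3 is proved.

In one dimension, $\phi''\,dt=-d\ln|\dot\gamma|$ along the instanton. When $A$ converges, $a-\gamma(t)\sim ae^{A}e^{-\om t}$, and so $b_\infty(0)^2=\om ae^A/|\dot\gamma(0)|$. Equation \eqref{Kstar} becomes $K=a\om(2\om/S_0)^{1/2}e^A$, which is Garg's value. Equations \eqref{main} and \eqref{inst}, with $T=\infty$, then both reduce to Eq.~\eqref{garg}.

\section{Examples}\label{s:ex}

We give two examples, which prove the two parts of Theorem 5. In both, a smooth potential is changed only on the far sides of the wells, where the instanton never goes.

\subsection{The quartic well with a rough outer wall}

Given a modulus $\mu$, put
\[
V(x)=\tfrac12(x^2-1)^2+f(|x|-1),\qquad f(y)=\int_0^{\max(y,0)}(y-s)\,\mu(s)\,ds.
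\]
This potential has modulus $\mu$, and equals the quartic for $|x|\le1$. Hence $\om=2$, $S_0=4/3$ and $A=\ln2$, and the instanton answer is
\[
\Delta_G=8(2\hbar/\pi)^{1/2}e^{-4/3\hbar},
\]
whatever $\mu$ may be. The expression in Eq.~\eqref{main}, without the factor $e^{O(\eps)}$, equals $\Delta_G(1+O(\sqrt\hbar))$.

For the pure quartic the energy is $\hbar+O(\hbar^2)$ \cite{simon1}. Using $u$ as a trial function for that problem, we find
\[
E\ge\hbar-C\hbar^2+\int f(|x|-1)\,u^2\,dx.
\]
Concavity of $\mu$ gives $f(y)\ge y^2\mu(y)/6$ for $y>0$. By Lemma 2, the integral of $u^2$ over $\sqrt\hbar\le y\le2\sqrt\hbar$ is at least $c$. Therefore $E/\hbar-1\ge c\delta$. As $A_\ell-A=O(\ell)$, Eq.~\eqref{ratio} gives
\[
\Delta_0\ge e^{c\eps}\Delta_G .
\]
Adding uncoupled harmonic coordinates of higher frequency changes neither the splitting nor, apart from an exponentially small relative error, the formula. This proves Theorem 5(a).

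For instance, let $\mu(r)=(\ln r^{-1})^{-1/2}$ for small $r$. The instanton formula is then too small by a factor of at least $\exp(c\sqrt{\ln\hbar^{-1}})$, although $V$ is $C^2$ and is a polynomial between its minima. The WKB formula \eqref{wkb} remains correct.

\subsection{An excited doublet}

Let $\lambda_m$ be simple and $0<\beta\le\beta_m$. Put $\nu=m\cdot\om$, so that $\nu/\om_1=|m|+\beta_m$. Let $\sigma$ reverse $x_1$, and take $a=(1,0,\dots,0)$ and
\[
V_0=V_1(x_1)+\tfrac12\sum_{j\ge2}\om_j^2x_j^2 .
\]
Here $V_1$ is a smooth even double well, equal to $\frac12\om_1^2(|x_1|-1)^2$ for $|x_1|\ge\frac12$. Since $\beta_m>0$, we have $m_1<|m|$. Separation of variables and Theorem 4 give $\Delta_m=O(\hbar^{-m_1}\Delta_0)=o(\hbar^{-|m|}\Delta_0)$ for $V_0$.

Let $f_0\ge0$ be a smooth bump supported in $\{y_1>0,\ 1<|y|<2\}$, to be chosen below. With $r_k=2^{-k^2}$, put
\[
f(y)=\sum_{k\ge1}r_k^{2+\beta}f_0(y/r_k),\qquad V(x)=V_0(x)+f(x-a)+f(\sigma x-a).
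\]
The terms of $f$ live in disjoint shells, and $f\in C^{2+\beta}$. We have $V\ge V_0$, with equality for $|x_1|\le1$. So $V$ has the same unique nondegenerate instanton as $V_0$. By Theorem 3, $\Delta_0$ is of exact order $\hbar^{1/2}e^{-S_0/\hbar}$.

We first bound $\Delta_m$ by the tail of $u$. Test the equation $(\hat H-E)u=0$ against $\tilde u$, and then against the function that equals $u$ for $x_1<0$ and $\tilde u$ for $x_1>0$. The two identities together give
\[
\int Wu\tilde u=2\int_{x_1<0}\Big[\tfrac12\hbar^2|\nabla u|^2+(\hat V-E)u^2\Big].
\]
As $\hat V-E\ge c$ for $x_1<0$, Eq.~\eqref{int} of Appendix \ref{a:herr} yields
\begin{equation}
\Delta_m\ge c\int_{x_1<0}u^2-Ce^{-3S_0/2\hbar}. \label{tail}
\end{equation}

Next we show that the bump feeds the transverse ground state, in which the tail decays most slowly. Let $\psi(x_2,\dots,x_d)$ be the normalized transverse ground state. Put $E'=E-\frac12\hbar\sum_{j\ge2}\om_j$. By Lemma 2, $E'/\hbar=\om_1/2+\nu+O(\hbar^c)$.

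Let $D(x_1)$ be the solution of $-\frac12\hbar^2D''+V_1D=E'D$ that behaves as $\xi_1^{E'/\hbar\om_1-1/2}e^{-\om_1\xi_1^2/2}$ when $\xi_1\to+\infty$. For $x_1\ge\frac12$ it is a parabolic cylinder function. The standard asymptotics of these functions \cite{olver} give, for $\frac12\le x_1\le1-\sqrt\hbar$,
\[
|D|+|D'|\sqrt\hbar/|\xi_1|\le C|\xi_1|^{-1-\nu/\om_1}e^{\om_1\xi_1^2/2}.
\]
There is no turning point in $[-\hbar,\frac12]$, so the Liouville--Green bounds \cite{olver} continue this estimate to
\begin{equation}
|D|+\hbar|D'|\le C\hbar^{(1+\nu/\om_1)/2}\,e^{S_0/2\hbar},\qquad -\hbar\le x_1\le0. \label{D}
\end{equation}

Let $\chi(x_1)$ rise smoothly from $0$ to $1$ on $[-\hbar,0]$, with $|\chi^{(k)}|\le C\hbar^{-k}$. Then
\[
(\hat H-E)(\chi D\psi)=fD\psi-\tfrac12\hbar^2(\chi''D+2\chi'D')\psi .
\]
The left side is orthogonal to $u$. By Eq.~\eqref{D},
\begin{equation}
\Big|\int fuD\psi\,dx\Big|^2\le C\hbar^{2+\nu/\om_1}e^{S_0/\hbar}\int_{x_1<0}u^2. \label{dual}
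\end{equation}

Now take $\hbar=r_k^2$, and express the left side in the variable $\xi$. The rescaled $u$ tends in $L^2$ to the oscillator state. The rescaled $D\psi$ converges, with uniform Gaussian decay on $\xi_1>0$. The $k$th term of $f$ is $\hbar^{1+\beta/2}f_0(\xi)$. The other terms are bounded by $C\hbar^{1+\beta/2}|\xi|^{2+\beta}$, and their supports tend to $\xi=0$ or to infinity. Hence
\[
\int fuD\psi\,dx=\hbar^{5/4+\beta/2}\Big(\int f_0\Psi\,d\xi+o(1)\Big),
\]
where $\Psi$ is the product of the limiting profiles of $u$, $D$ and $\psi$.

The function $\Psi$ is analytic, is not identically zero, and does not depend on $f_0$. We choose $f_0\not\equiv0$ supported in a ball on which $\Psi$ has no zero. Equations \eqref{tail} and \eqref{dual} then give
\[
\Delta_m\ge c\,\hbar^{1/2+\beta-\nu/\om_1}e^{-S_0/\hbar}\ge c\,\hbar^{-|m|-(\beta_m-\beta)}\Delta_0 ,
\]
which is Theorem 5(b).

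\appendix

\section{Herring's formula with an error bound}\label{a:herr}

The argument is the usual one \cite{herring,hs}. We include it to show that it needs no smoothness of $V$.

Take the support of $W$ so small that $\tilde\phi\le S_0/10$ on it. Then $\phi\ge9S_0/10$ there. Equation \eqref{agmon}, with $f=u$ and $\alpha$ small, shows that both $\|Wu\|$ and $|\langle u,\tilde u\rangle|$ are $O(e^{-4S_0/5\hbar})$.

The functions $u_\pm=u\pm\tilde u$ are even and odd. They satisfy
\[
(H-E)u_\pm=-(Wu\pm\tilde W\tilde u),\qquad \|u_\pm\|^2=2\pm2\langle u,\tilde u\rangle .
\]
In each sector, the eigenvalue $E_\pm$ near $E$ is simple and is separated by $c\hbar$ from the rest of the spectrum. By the spectral theorem, it differs from the Rayleigh quotient of $u_\pm$ by $O(\hbar^{-1}\|Wu\|^2)$. Thus
\[
E_\pm=E-\langle u,Wu\rangle\mp\langle\tilde u,Wu\rangle+O(e^{-3S_0/2\hbar}),
\]
and so
\begin{equation}
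\Delta_m=2\int Wu\tilde u\,dx+O(e^{-3S_0/2\hbar}). \label{int}
\end{equation}

The equations for $u$ and $\tilde u$ give $\nabla\cdot j=(W-\tilde W)u\tilde u$. Let $\Theta$ be the function $\bar F/\hbar$, truncated at the values $\pm1$. It is Lipschitz and has compact support. It equals $1$ on the support of $\tilde W$ and $-1$ on that of $W$. Therefore
\[
\int\nabla\Theta\cdot j=-\int\Theta\,\nabla\cdot j=2\int Wu\tilde u ,
\]
and Eq.~\eqref{int} becomes Eq.~\eqref{herring}.

\section{Splittings of the higher doublets}\label{a:exc}

We prove Theorem 4. Put $\nu=m\cdot\om$ and $n=|m|+\beta$. The hypothesis $\beta>\beta_m$ says that $n\om_1>\nu$. We may take $\delta=\hbar^{\min(\beta,1)/2}$. Then $\eps\to0$ and $b_t\le C$. Since $\nabla\phi=\Omega y+O(\mu(|y|)|y|)$ and $\mu$ satisfies the Dini condition, Eq.~\eqref{contr} improves to
\begin{equation}
|x_t-a|\le Ce^{-\om_1t}. \label{rate}
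\end{equation}

We first improve the approximation in the well. By Lemma 1, $\phi\in C^{2+\beta}$. In the variable $\xi$, Taylor's formula gives
\[
\cL=\sum_{0\le k<\beta}\hbar^{k/2}\cL_k+\hbar^{\beta/2}\big[O(|\xi|^{1+\beta})\cdot\nabla_\xi+O(|\xi|^\beta)\big].
\]
Here $\cL_0=-\frac12\nabla_\xi^2+\Omega\xi\cdot\nabla_\xi+\frac12\tr\Omega$ is diagonal in the Hermite basis. For $k\ge1$, $\cL_k$ raises the degree of a polynomial by at most $k$.

Start from $\Pi_0=\mathcal H_m$ and $\lambda^{(0)}=\lambda_m$, and solve successively
\[
(\cL_0-\lambda_m)\Pi_k=\sum_{j=1}^k(\lambda^{(j)}-\cL_j)\Pi_{k-j},\qquad 1\le k<\beta .
\]
Choose $\lambda^{(k)}$ so as to remove the $\mathcal H_m$ component of the right side. Because the level is simple, there is then a solution with $\deg\Pi_k\le|m|+k$.

Put $\Pi=\sum_k\hbar^{k/2}\Pi_k$ and $\lambda=\sum_k\hbar^{k/2}\lambda^{(k)}$. On compact subsets of $U$ the quantity $\sqrt\hbar\langle\xi\rangle$ is bounded, and therefore
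\[
|\Pi|\le C\langle\xi\rangle^{|m|},\qquad |(\cL-\lambda)\Pi|\le C\hbar^{\beta/2}\langle\xi\rangle^{n}.
\]
So Lemma 2 applies with $\delta'=\hbar^{\beta/2}$. Define
\[
P_\hbar=n_\hbar\hbar^{|m|/2}\Pi,\qquad f=\hbar^{|m|/2}w-P_\hbar,\qquad r_\hbar=(\cL-E/\hbar)P_\hbar .
\]
Then
\begin{equation}
|f|\le C_\alpha\hbar^{n/2}e^{\alpha|\xi|^2},\qquad |r_\hbar|\le C(|y|+\sqrt\hbar)^n. \label{fr}
\end{equation}

As a polynomial in $y$, $P_\hbar$ tends to a polynomial $P$ of degree less than $n$, with lowest order part $c_my^m$. Also $r_\hbar$ tends uniformly to
\[
r_0=\nabla\phi\cdot\nabla P+(\tfrac12\nabla^2\phi-\lambda_m)P=O(|y|^n).
\]
This $P$ is unique. Indeed, the lowest order part of the difference of two such polynomials would have degree greater than $|m|$ and would be annihilated by $\Omega y\cdot\nabla-\nu$. Simplicity of the level excludes this.

Along the classical orbit, the derivative of $e^{\nu t}b_t(x)P(x_t-a)$ is $-e^{\nu t}b_t(x)r_0(x_t)$. By Eq.~\eqref{rate} this is $O(e^{-(n\om_1-\nu)t})$, which is integrable. So $B_m$ exists, and
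\begin{equation}
B_m(x)=P(x-a)-\int_0^\infty e^{\nu s}b_s(x)\,r_0(x_s)\,ds. \label{Bm}
\end{equation}

Now apply Eq.~\eqref{fk} to $f$, for which $(\cL-E/\hbar)f=-r_\hbar$. Take $t=T/2$, so that $e^{-\om_1t}=\sqrt\hbar$. In the first term, the event $\tau\le t$ is exponentially small as before. For $s\le t$ and $s<\tau$, we have
\[
|X_s-a|+\sqrt\hbar\le Ce^{-\om_1s}(1+|Y_s|),\qquad R_s\le Ce^{\nu s+C\delta Z}.
\]
Schwarz's inequality, Lemma 3, and Eqs.~\eqref{Z} and \eqref{fr} give
\[
\E\big[R_t|f(X_t)|;\,t<\tau\big]\le Ce^{\nu t}\hbar^{n/2}=C\hbar^{(\beta-\beta_m)/2},
\]
\[
\E\big[R_s|r_\hbar(X_s)|;\,s<\tau\big]\le Ce^{-(\beta-\beta_m)\om_1s}.
\]
The first bound tends to zero, and the second is integrable in $s$.

For each fixed $s$, Lemma 3 and Eqs.~\eqref{R} and \eqref{Z} show that $\E[R_sr_\hbar(X_s);\,s<\tau]$ tends to $e^{\nu s}b_s(x)r_0(x_s)$, uniformly in $x$. By dominated convergence and Eq.~\eqref{Bm},
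\[
\hbar^{|m|/2}w\to B_m\qquad\text{uniformly on }U_0 .
\]
In particular $B_m$ is continuous. Equation \eqref{grad} gives $\hbar^{|m|/2}\,\hbar|\nabla w|=O(\sqrt\hbar)$ near $\Sigma$. Substituting into Eqs.~\eqref{herring} and \eqref{j}, and integrating across the barrier as before, we obtain Eq.~\eqref{exc}. Comparison with Theorem 1 gives $\Delta_m=O(\hbar^{-|m|}\Delta_0)$, and the proof is complete.

In one dimension $\beta_m=0$ for every $m$, so any H\"older continuous $V''$ will do. We may then take $P=c_my^m$, and $B_m(0)=c_m(-ae^A)^m\,b_\infty(0)$. Equation \eqref{exc} becomes
\[
\Delta_m\simeq\frac1{m!}\Big(\frac{2\om a^2e^{2A}}{\hbar}\Big)^m\Delta_G ,
\]
the familiar result for smooth wells.

\end{document}
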